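# Transport properties of incipient gels with full hydrodynamic interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the shear viscosity $\eta$ and the cluster diffusion constants $D$ of a sol whose monomers are coupled by the Oseen tensor, without preaveraging. The clusters are flexible, obey the static scaling laws of percolation, and interact with one another only through the solvent. At every concentration, $\eta$ diverges at least as a power of $p_c-p$, and $D$ decreases with cluster radius $R$ faster than $1/R$ by a power. At high concentration the viscosity exponent $s$ tends to $2\nu-\beta$. For threadlike clusters at low concentration, $s\le 2\nu-2\beta+\varepsilon$. An explicit family obeys both bounds, so the static exponents do not determine $s$.

## I. Introduction

As the crosslink density $p$ of a sol approaches the gel point, the largest clusters reach a size $\xi\sim(p_c-p)^{-\nu}$ and the viscosity grows as $(p_c-p)^{-s}$. The geometry of this transition is described by percolation, but its dynamics is poorly understood. In a momentum-conserving simulation, Jespersen and Plischke [1] found $s\approx0.65$, a diffusion constant $D\sim m^{-0.69}$ for clusters of mass $m$, and a failure of the Stokes–Einstein relation. Comparing with other models [2], they argued that $s$ is not universal. They also asked how general de Gennes' relation $D\sim R^{-1-s/\nu}$ [3] is.

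The exact results known to us omit or simplify the solvent flow. Broderix *et al.* [4] solved the phantom Rouse model, and Köhler *et al.* [5] showed that $s\ge2\nu-\beta$ for free-draining melts. For phantom clusters with preaveraged hydrodynamics, numerical work gives $D\sim1/R$ [6] and a finite viscosity at $p_c$ [7]. Adding the Zimm contributions of independent percolation clusters gives a logarithmic divergence [8]. That small clusters should screen the flow around large ones is an old idea [3,9,10], but it has rested on scaling arguments. The survey [11] lists the full treatment of hydrodynamic interactions as open.

In this article we give such a treatment for an ideal mixture of clusters of fractal dimension $d_f=3-\beta/\nu$. The concentration is measured by an overlap parameter $\phi$. For every $\phi>0$ we find $\delta>0$ such that, up to constants,

$$\xi^{\delta}\le\eta\le\xi^{d_f-1},\qquad R^{-d_f}\le D\le R^{-1-\delta}.$$

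The exponent $\delta$ tends to $d_f-1$ as $\phi\to\infty$, so the two sides meet in that limit. For threadlike clusters and small $\phi$ we obtain strictly smaller dynamic exponents.

Section II defines the model, and Sec. III gives the static assumptions with two examples. The viscosity is treated in Sec. IV and diffusion in Sec. V. Section VI discusses the results and their limits.

## II. Model

We set $k_BT$, the solvent viscosity and the monomer size equal to one. The system is periodic, with volume $V=L^3$. Each cluster $\mathcal C$ has $m$ monomers at positions $\mathbf x_i=(x_i,y_i,z_i)$, with center of mass $\mathbf X_{\mathcal C}=(X_{\mathcal C},Y_{\mathcal C},Z_{\mathcal C})$.

A cluster is held together by a translation-invariant potential $U$. This may contain bonds and excluded volume within the cluster, and may differ between clusters. We assume that $e^{-U}$ is smooth and decays rapidly, and that the virial is square integrable. There is no potential between clusters.

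In equilibrium the clusters therefore form a Poisson process, with uniform centers and Boltzmann-distributed conformations. Write $\mu$ for its intensity and $\omega$ for a configuration. We use three standard facts [12]:

- Sums $\sum_{\mathcal C}g$ and $\sum_{\mathcal C}g'$ have covariance $\int g\bar g'\,d\mu$.
- $\langle\prod_{\mathcal C}g\rangle=\exp\int(g-1)\,d\mu$.
- $\langle\sum_{\mathcal C}G(\mathcal C,\omega\setminus\mathcal C)\rangle=\int\langle G(\mathcal C,\omega)\rangle\,d\mu$ (Mecke's formula).

The monomers perform Brownian dynamics with mobility

$$\mathsf M_{ii'}=\frac{\delta_{ii'}}{\zeta}+\frac1V\sum_{0<|\mathbf k|\le1}\frac{\Pi_{\mathbf k}}{|\mathbf k|^2}\,e^{i\mathbf k\cdot(\mathbf x_i-\mathbf x_{i'})}.$$

Here $\zeta$ is the monomer friction, $\mathbf k$ runs over the reciprocal lattice, and $\Pi_{\mathbf k}$ projects perpendicular to $\mathbf k$. The sum is the Oseen tensor, cut off at the monomer size. It couples all pairs, in the same or different clusters, at their instantaneous positions.

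The dynamics is reversible, with Dirichlet form

$$\mathcal E(f)=\mathcal E_0(f)+\frac1V\sum_{\mathbf k}\langle|\mathbf F_{\mathbf k}f|^2\rangle,\tag{1}$$

$$\mathcal E_0(f)=\frac1\zeta\Big\langle\sum_i|\nabla_if|^2\Big\rangle,\qquad \mathbf F_{\mathbf k}f=\frac{\Pi_{\mathbf k}}{|\mathbf k|}\sum_ie^{i\mathbf k\cdot\mathbf x_i}\nabla_if .$$

Complex trial functions are allowed, since taking the real part does not increase $\mathcal E$.

## III. Geometric properties

The clusters fall into classes $j=0,1,\dots$ with radii $R_j=2^j$, the largest radius being $\xi$. Class $j$ has number density $n_j$, and $\langle\cdot\rangle_j$ averages over its members and their conformations. Its form factor is

$$S_j(\mathbf q)=\langle|\rho(\mathbf q)|^2\rangle_j,\qquad\rho(\mathbf q)=\frac1m\sum_{i\in\mathcal C}e^{i\mathbf q\cdot\mathbf x_i}.$$

We assume the following for fixed $1<d_f<3$ and $A\ge1$:

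- **(G1)** $\phi\le n_jR_j^3\le A\phi$.
- **(G2)** $A^{-1}R_j^{d_f}\le m\le AR_j^{d_f}$, and the radius of gyration obeys $\langle R_g^2\rangle_j\le AR_j^2$.
- **(G3)** $S_j(\mathbf q)\le A(|\mathbf q|R_j)^{-d_f}$ for $|\mathbf q|\le2$.

These are the usual static laws of gelation [8]: hyperscaling, the mass–radius relation and fractal scattering. Varying $\phi$ with the clusters held fixed changes no static exponent.

Below, $c$ and $C$ are positive constants depending only on $A$, $d_f$ and $\zeta$, with any further dependence shown by a subscript. All bounds are uniform in $\xi$ and in $L\ge C\xi$.

The low-concentration bounds need one more property. We call the clusters *threadlike* if the following holds for every allowed conformation in class $j$ and every $\ell\ge1$.

- **(T1)** The diameter is at most $AR_j$, and the $\ell$-neighborhood has volume at most $A\ell^3(1+R_j/\ell)^{d_f}$.
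- **(T2)** There is a $C^2$ map $\mathbf h$ of space, depending measurably on the conformation, that equals the identity outside this neighborhood. It obeys $|\mathbf h(\mathbf x)-\mathbf x|\le\ell$, $|\nabla\mathbf h|\le A$ and $|\nabla^2\mathbf h|\le A/\ell$, and $\nabla\mathbf h$ has rank at most one at every monomer.

Condition (T2) says that at each scale the cluster can be squeezed onto points and lines. It excludes sheets.

**Harmonic trees.** Start from a star with three arms, and repeatedly attach three copies of the current tree to the three corners of a central copy [13]. Join neighbors by harmonic springs. Generation $g$ has $4^g$ monomers, and its corners are $3^g-1$ bonds apart.

A ball of chemical radius below $3^g$ meets at most four copies of generation $g$. A ball of radius $n\ge1$ therefore contains at most $Cn^{d_f/2}$ monomers, where $d_f=2\ln4/\ln3\approx2.52$. Two monomers $n$ bonds apart contribute $m^{-2}e^{-c|\mathbf q|^2n}$ to $S$, so $S\le Cm^{-1}|\mathbf q|^{-d_f}$. Taking $3^{g/2}$ comparable to $R_j$ gives (G2) and (G3), with almost exactly the percolation value of $d_f$.

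**Nested cubes.** Let $\theta=8^{-1/d_f}<1/2$, and start from a cube of side $R_j$. In each octant of a cube of side $b$, center a cube of side $\theta b$. Displace it independently, with a fixed smooth law scaled by $b$, by at most $(1/2-\theta)b/4$ in each coordinate. Repeat until the side is below $1/4$, and put a monomer at the center of each final cube. Let $e^{-U}$ be the resulting probability density.

Properties (G2) and (T1) follow by counting cubes. Cubes of one generation are separated by a fixed fraction of their side. Collapsing those of side comparable to $\ell/4$ onto their centers gives (T2). For larger $\ell$, collapse a ball containing the whole cluster.

Two random monomers share a cube of generation $t$ with probability $8^{-t}$. If they part at the next generation, their separation contains an independent smooth displacement of scale $R_j\theta^t$. Hence, for $|\mathbf q|\le2$,

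$$S_j\le\frac1m+C\sum_t8^{-t}(1+|\mathbf q|R_j\theta^t)^{-3}\le C(|\mathbf q|R_j)^{-d_f}.$$

This family satisfies all five conditions, for any $1<d_f<3$.

## IV. Viscosity

The shear stress is $\sigma=\sum_i(y_i-Y_{\mathcal C})\,\partial U/\partial x_i$. The Green–Kubo formula and its variational form [14,5] are

$$\eta=1+\frac1V\int_0^\infty\langle\sigma(t)\sigma(0)\rangle\,dt=1+\frac1V\sup_f\frac{|\langle\sigma f\rangle|^2}{\mathcal E(f)}.\tag{2}$$

Integration by parts gives

$$\langle\sigma f\rangle=\Big\langle\sum_i(y_i-Y_{\mathcal C})\frac{\partial f}{\partial x_i}\Big\rangle.\tag{3}$$

**Theorem 1.** *Assume (G1)–(G3). There are constants $c_1,C_1>0$ such that, with*

$$\delta=\max\{c_1\min(\phi,1),\ d_f-1-C_1\phi^{-1/2}\},\tag{4}$$

*the following hold.*

*(a) For every $\phi>0$, $\;c_\phi\,\xi^\delta\le\eta\le C_\phi\,\xi^{d_f-1}$.*

*(b) Suppose also that the clusters are threadlike and $d_f\ge2$. For every $\varepsilon>0$ there is $\phi_\varepsilon>0$ such that $\eta\le C_\varepsilon\,\xi^{2d_f-4+\varepsilon}$ for $\phi\le\phi_\varepsilon$.*

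The upper bound in (a) is the Rouse bound. By (3) and the Cauchy–Schwarz inequality,

$$\eta-1\le\zeta\sum_jn_j\langle mR_g^2\rangle_j\le C\phi\,\xi^{d_f-1}.$$

For the lower bound we start from a deformation of the largest clusters and cancel its force on the solvent by deforming smaller ones. The new forces are then cancelled in turn. Ordering trial functions by their degree follows Landim *et al.* [15]. Here the hierarchy is continued down to the monomer scale.

### A. Cluster modes

Take two wave vectors $\mathbf q,\mathbf q'$ of length at most 2 whose sum $\mathbf P$ lies on the reciprocal lattice. Define

$$\lambda=\max(|\mathbf q|,|\mathbf q'|,R_j^{-1}),\qquad w=A^{1/2}(\lambda R_j)^{-d_f/2}.$$

The *mode* of class $j$, size $\lambda$ and wave vector $\mathbf P$ is

$$\psi_{\mathbf q,\mathbf q'}=\frac1{w\sqrt{n_jV}}\Big[\sum_{\mathcal C\text{ in class }j}\rho(\mathbf q)\rho(\mathbf q')-n_jV\delta_{\mathbf P,0}S_j(\mathbf q)\Big].$$

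It has mean zero. Since $|\rho|\le1$, (G3) gives $\langle|\psi|^2\rangle\le1$. Modes of different classes are independent, and modes with different $\mathbf P$ are orthogonal by translation invariance.

Differentiation gives the exact identity

$$\mathbf F_{\mathbf k}\psi_{\mathbf q,\mathbf q'}=\mathbf a_1\psi_{\mathbf q+\mathbf k,\mathbf q'}+\mathbf a_2\psi_{\mathbf q,\mathbf q'+\mathbf k}+\delta_{\mathbf k,-\mathbf P}\,\mathbf b.\tag{5}$$

If $\lambda_1,\lambda_2$ are the sizes of the two shifted modes, the coefficients are

$$\mathbf a_1=\frac{i\Pi_{\mathbf k}\mathbf q}{|\mathbf k|}\Big(\frac\lambda{\lambda_1}\Big)^{d_f/2},\qquad \mathbf a_2=\frac{i\Pi_{\mathbf k}\mathbf q'}{|\mathbf k|}\Big(\frac\lambda{\lambda_2}\Big)^{d_f/2},$$

$$\mathbf b=i\sqrt{n_jV}\;\Pi_{\mathbf P}\mathbf q\;\frac{S_j(\mathbf q')-S_j(\mathbf q)}{w|\mathbf P|}.$$

The constant $\mathbf b$ is the mean force that the deformed class exerts on the solvent.

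**Lemma 1.** *(i) With $a=|\mathbf a_1|+|\mathbf a_2|$ and any $\lambda'\ge\lambda$,*

$$\frac1V\sum_{\mathbf k}a^2\le C\lambda^3,\qquad\frac1V\sum_{|\mathbf k|>\lambda'}a^2\le C\lambda^3(\lambda/\lambda')^{d_f-1}.$$

*(ii) $|\mathbf b|\le C\sqrt{n_jV}\,(\lambda R_j)^\gamma$, where $\gamma=\max(1,d_f/2)<3/2$.*

*(iii) There is $C_0\ge1$ with the following property. Let $R_j\ge C_0$, let $0<|\mathbf P|\le1/R_j$, and let $\mathbf e\perp\mathbf P$ be a real unit vector. Then some mode with wave vector $\mathbf P$ and size at most $C_0/R_j$ has $\mathbf b=b\,\mathbf e$ with $|b|\ge c\sqrt{n_jV}$.*

*Proof.* (i) We have $|\mathbf a_1|^2\le\lambda^2|\mathbf k|^{-2}(\lambda/\lambda_1)^{d_f}$. Since $L\ge C\xi$, the sums are bounded by the corresponding integrals. There are three ranges:

- For $|\mathbf k|\le\lambda/2$, use $\lambda_1\ge\lambda/2$.
- For $|\mathbf k|\ge2\lambda$, use $\lambda_1\ge|\mathbf k|/2$ and $d_f>1$.
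- In between, $\lambda_1\ge\max(|\mathbf q+\mathbf k|,R_j^{-1})$. As $d_f<3$, this range has $V^{-1}\sum\lambda_1^{-d_f}\le C\lambda^{3-d_f}$.

The same estimates hold for $\mathbf a_2$.

(ii) We may suppose $|\mathbf q'|\le|\mathbf q|$. Note that $|\Pi_{\mathbf P}\mathbf q|=|\Pi_{\mathbf P}\mathbf q'|\le|\mathbf q'|$. If $|\mathbf q'|\le|\mathbf q|/2$, then $|\mathbf q'|\le|\mathbf P|$, and so $|\mathbf b|\le\sqrt{n_jV}/w$.

Otherwise both form factors are at most $Cw^2$. Measuring positions from the center of mass gives $\big||\rho(\mathbf q)|-|\rho(\mathbf q')|\big|\le|\mathbf P|R_g$. By Cauchy–Schwarz, $|S_j(\mathbf q)-S_j(\mathbf q')|\le C|\mathbf P|R_jw$. Hence $|\mathbf b|\le C\sqrt{n_jV}\,\lambda R_j$.

(iii) The inequality $\cos x\ge1-x^2/2$ gives $S_j(\mathbf q)\ge1-A|\mathbf q|^2R_j^2$. Put $\mathbf q_l=\mathbf e/(2\sqrt AR_j)+l\mathbf P$. Then $S_j(\mathbf q_0)\ge3/4$, while (G3) forces $S_j(\mathbf q_l)\le1/4$ within $C/(|\mathbf P|R_j)$ steps. Some step therefore lowers $S_j$ by at least $c|\mathbf P|R_j$. For that step take $\mathbf q=\mathbf q_{l+1}$ and $\mathbf q'=-\mathbf q_l$. ∎

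### B. Screening

A *monomial* is a product of modes of distinct classes, ordered by decreasing radius. Its *label* lists the classes and wave vectors $\mathbf P$ of its factors. Monomials have norm at most one, and those with different labels are orthogonal.

A *packet* is a family $W=(\mathbf W_{\mathbf k})$ with these properties:

- Each $\mathbf W_{\mathbf k}$ is a finite combination of monomials of total wave vector $\mathbf k$, with vector coefficients perpendicular to $\mathbf k$.
- All monomials have the same number of factors, at least one.
- The size of the $r$th factor is at most a given number $\Lambda_r$.

We define

$$\Lambda=\sum_r\Lambda_r,\qquad\|W\|^2=\frac1V\sum_{\text{labels}}\Big(\sum|\text{coefficients with that label}|\Big)^2,\qquad[W]=\Lambda^{\delta/2}\|W\|.$$

We call $[W]$ the *cost* of the packet. Orthogonality gives

$$V^{-1}\sum_{\mathbf k}\langle|\mathbf W_{\mathbf k}|^2\rangle\le\|W\|^2.\tag{6}$$

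**Lemma 2.** *There is a constant $C_1$ with the following property. Let $0<\delta<d_f-1$ and an integer $N\ge1$ satisfy*

$$N\delta\le2,\qquad(d_f-1-\delta)^2N\phi\ge C_1^2.\tag{7}$$

*Then there is $\Lambda_\phi\in(0,1)$ such that every packet with $\Lambda\le\Lambda_\phi$ admits a function $f_W$ for which:*

1. *$f_W$ is a combination of monomials with at least two factors and total wave vector zero;*
2. *$W+\mathbf Ff_W$ is a sum of packets $W'$ with $\Lambda'\ge2\Lambda$ and $\sum[W']\le\frac12[W]$;*
3. *$\mathcal E_0(f_W)\le C_\phi[W]^2$.*

The exponent (4) satisfies (7). For its second entry take $N=1$. For its first entry take $N=\lceil4C_1^2/((d_f-1)^2\phi)\rceil$ and $c_1$ small enough that $\delta\le\min(1/N,(d_f-1)/2)$. We regard $N$ and $\delta$ as fixed by $\phi$ in this way.

*Proof.* Let $G\ge2$ be a constant, chosen below, and put $\Lambda_\phi=(2^NC_0G)^{-1}$. Take the block of $N$ consecutive classes whose largest radius $R_+$ obeys $1/2<G\Lambda R_+\le1$. Its smallest radius $R_-$ is at least $C_0$. Every class in the block is smaller than every class in $W$. The number $\Lambda_*=C_0/R_-$ satisfies

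$$2\Lambda\le\Lambda_*\le2^NC_0G\Lambda\le1.$$

Resolve each coefficient of $W$ along two real transverse unit vectors. Consider a resulting term $\alpha\,\mathbf e\,\Psi$ of $\mathbf W_{\mathbf k}$, where $\Psi$ is a monomial. It has $|\mathbf k|\le2\Lambda\le1/R_+$. For each class $j$ of the block, Lemma 1(iii) therefore supplies a mode $\psi_j$ with wave vector $-\mathbf k$ and constant term $b_j\mathbf e$. Define $f_W$ as the sum, over all terms, of

$$-\frac\alpha N\sum_j\frac{\Psi\psi_j}{b_j},\qquad\text{where}\quad\frac1{|b_j|}\le C\Big(\frac{R_j^3}{\phi V}\Big)^{1/2}.\tag{8}$$

Apply $\mathbf F_{\mathbf k'}$, using the product rule and (5). The constant terms of the new factors $\psi_j$ cancel $W$ exactly. To sort the remainder, let shell $t=0$ be $|\mathbf k'|\le\Lambda_*$, and let shell $t\ge1$ be $2^{t-1}\Lambda_*<|\mathbf k'|\le2^t\Lambda_*$. Three kinds of packet remain:

- **(A)** The new factor is shifted. There is one packet for each $t$.
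- **(B)** The $r$th old factor is shifted. There is one packet for each $r$ and $t$.
- **(C)** The $r$th old factor, of class $j'$, is replaced by its constant $\mathbf b$. There is one packet for each $r$ and $j'$.

Give the new factor the size bound $\Lambda_*$, and add $2^t\Lambda_*$ to the bound of a shifted factor. Then $\Lambda_*\le\Lambda'\le3\cdot2^t\Lambda_*$, with $t=0$ in case (C). No actual size exceeds 2.

Within each new packet, the output label determines the input label. In (A) one drops the last factor. In (B) and (C) the last factor reveals $\mathbf k$, which fixes the original wave vector of the $r$th factor. Distinct input labels thus produce disjoint sets of output labels. By Minkowski's inequality, it suffices to bound $\|W'\|/\|W\|$ when $W$ is a single term.

For a single term, different $j$ and $\mathbf k'$ give different labels. Equation (8), Lemma 1 and (G1) give

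$$\frac{\|W'\|}{\|W\|}\le C\begin{cases}(N\phi)^{-1/2}\,2^{-t(d_f-1)/2}&\text{(A)},\\[2pt](N\phi)^{-1/2}\,(R_+\Lambda_r)^{3/2}\,2^{-t(d_f-1)/2}&\text{(B)},\\[2pt](R_+\Lambda_r)^{3/2}\,(\Lambda_rR_{j'})^{\gamma-3/2}&\text{(C)}.\end{cases}$$

In (C), $\Lambda_rR_{j'}\ge1$ and $\gamma<3/2$, so the sum over $j'$ is geometric. Also $\sum_r(R_+\Lambda_r)^{3/2}\le G^{-3/2}$. Using $\delta<2$ and $N\delta\le2$, we obtain

$$\frac{\sum[W']}{[W]}\le C\Big[\frac{G}{(d_f-1-\delta)\sqrt{N\phi}}+G^{-1/2}\Big].$$

Choose $G$ so that the second term contributes at most $1/4$. Then choose $C_1$ so that (7) makes the first contribute at most $1/4$. This proves statement 2.

For statement 3, note that $\sum_i|\nabla_i(\rho(\mathbf q)\rho(\mathbf q'))|^2\le4\lambda^2/m$. Apply Mecke's formula to one class at a time. Differentiation replaces a factor of norm at most one by a vector of squared norm at most

$$4\lambda^2\langle1/m\rangle_j/w^2\le4\lambda^{2+d_f},$$

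and different labels remain orthogonal. With (8), this gives

$$\mathcal E_0(f_W)\le C_\phi R_+^3\Lambda_*^{2+d_f}\|W\|^2\le C_\phi\Lambda^{d_f-1}\|W\|^2\le C_\phi[W]^2.\qquad∎$$

Now suppose that $\mathbf Ff_0$ is a sum of packets of total cost $\Sigma$. Apply Lemma 2 to every packet with $\Lambda\le\Lambda_\phi$, then to the packets this produces, and so on. The process ends because $\Lambda$ doubles at each step.

All packets that ever occur have total cost at most $2\Sigma$. Those left at the end have $\Lambda>\Lambda_\phi$, and hence $\|W\|\le C_\phi[W]$. By (1), (6) and the triangle inequality, $f=f_0+\sum f_W$ obeys

$$\mathcal E(f)\le2\mathcal E_0(f_0)+C_\phi\Sigma^2.\tag{9}$$

### C. The lower bound

Since $\eta\ge1$, we may assume that $\xi$ is large. On the line $q_x=1/(2\sqrt A\xi)$, $q_z=0$, the form factor of the largest class falls from at least $3/4$ to at most $1/4$ within a distance $C/\xi$. At some point $\mathbf q$ of this segment, therefore, $|q_x\,\partial S/\partial q_y|\ge c$.

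Take $f_0=\psi_{\mathbf q,-\mathbf q}$ in this class. Equation (3) gives

$$|\langle\sigma f_0\rangle|^2\ge c\,\phi V\xi^{-3}.$$

The stress is a sum of one-class terms. It is thus orthogonal to every product of two or more independent centered factors, so $\langle\sigma f\rangle=\langle\sigma f_0\rangle$.

Split $\mathbf Ff_0$ into dyadic shells. By Lemma 1(i), the packets have $\Lambda\le C2^t/\xi$ and $\|W\|^2\le C\xi^{-3}2^{-t(d_f-1)}$. Hence $\Sigma^2\le C_\phi\xi^{-3-\delta}$. Also $\mathcal E_0(f_0)\le C\xi^{-2-d_f}\le C\xi^{-3-\delta}$.

Inserting (9) into (2) gives $\eta\ge c_\phi\xi^\delta$, which completes Theorem 1(a).

### D. Low concentration

We use Fixman's dual principle [14]: a flow that preserves equilibrium bounds the viscosity from above. We construct one in which every cluster translates without deforming.

Fix a large $M\ge4$. Put $\ell_0=A\xi$ and $\ell_\kappa=\ell_0M^{-\kappa}$, and choose $K$ with $1\le\ell_K<M$. The *level* of class $j$ is the largest $\kappa\le K$ with $AR_j\le\ell_\kappa$. A class of level $\kappa$ has $R_j\ge\ell_\kappa/(AM)$.

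Start from $\mathbf u_{-1}=y\,\mathbf e_x$. Give each cluster of level $\kappa$ the velocity $\mathbf v_{\mathcal C}=\mathbf u_{\kappa-1}(\mathbf X_{\mathcal C})$, and define

$$\mathbf u_\kappa=\mathbf u_{\kappa-1}+\sum_{\text{level}(\mathcal C)\le\kappa}\boldsymbol\Delta_{\mathcal C},$$

$$\boldsymbol\Delta_{\mathcal C}=(\operatorname{adj}\nabla\mathbf h)\,(\mathbf u_{\kappa-1}\circ\mathbf h-\mathbf v_{\mathcal C})-(\mathbf u_{\kappa-1}-\mathbf v_{\mathcal C}).$$

Here $\mathbf h$ is the map (T2) for $\mathcal C$ at scale $\ell_\kappa$, adj is the adjugate matrix, and $\boldsymbol\Delta_{\mathcal C}$ is extended periodically.

By the Piola identity, $\boldsymbol\Delta_{\mathcal C}$ is divergence-free. It vanishes outside the $\ell_\kappa$-neighborhood of $\mathcal C$, and so has zero spatial mean. A $3\times3$ matrix of rank at most one has zero adjugate. Therefore $\mathbf u_{\kappa-1}+\boldsymbol\Delta_{\mathcal C}=\mathbf v_{\mathcal C}$ at every monomer of $\mathcal C$.

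To respect the cutoff, let $\tilde{\mathbf u}=\chi*(\mathbf u_{K-1}-\mathbf u_{-1})$, where $\hat\chi$ is real, even, smooth and supported in the unit ball, with $\hat\chi(0)=1$. Define the slips and the dissipation by

$$\mathbf g_i=(\mathbf u_{-1}+\tilde{\mathbf u})(\mathbf x_i)-\mathbf v_{\mathcal C},\qquad Q=\Big\langle\zeta\sum_i|\mathbf g_i|^2+\int|\nabla\tilde{\mathbf u}|^2\Big\rangle.$$

In (3), substitute

$$(y_i-Y_{\mathcal C})\mathbf e_x=\mathbf g_i-\tilde{\mathbf u}(\mathbf x_i)+(\mathbf v_{\mathcal C}-Y_{\mathcal C}\mathbf e_x).$$

The last term is a periodic divergence-free field evaluated at $\mathbf X_{\mathcal C}$, and this field depends only on clusters of earlier levels. Its contribution vanishes on integrating by parts in $\mathbf X_{\mathcal C}$. Cauchy–Schwarz then gives $|\langle\sigma f\rangle|^2\le Q\,\mathcal E(f)$, so

$$\eta\le1+Q/V.\tag{10}$$

It remains to bound $Q$. Consider the ball of radius $3\ell_\kappa$ about $\mathbf x$, and let $\mathcal N_\kappa(\mathbf x)$ count the clusters of level at most $\kappa$ that have a monomer in it. Let $\alpha_\kappa(\mathbf x)$ be the least number such that, in this ball,

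$$|\nabla\mathbf u_{\kappa-1}|\le\alpha_\kappa,\qquad|\mathbf u_{\kappa-1}(\mathbf x_i)-\mathbf v_{\mathcal C}|\le\ell_\kappa\alpha_\kappa$$

for all monomers of those clusters.

Within distance $\ell_\kappa$ of $\mathbf x$, only those clusters contribute to $\mathbf u_\kappa-\mathbf u_{\kappa-1}$. By (T2), each has $|\boldsymbol\Delta_{\mathcal C}|\le C\ell_\kappa\alpha_\kappa$ and $|\nabla\boldsymbol\Delta_{\mathcal C}|\le C\alpha_\kappa$ there. After the update, the slip of such a cluster comes only from the other $\mathcal N_\kappa-1$. A cluster of level $\kappa+1$ has slip at most $\ell_{\kappa+1}\sup|\nabla\mathbf u_\kappa|$, with the supremum over that same region. Thus

$$\alpha_{\kappa+1}\le C\,[1+M(\mathcal N_\kappa-1)_+]\,\alpha_\kappa,$$

with $C$ independent of $M$. The large factor $M$ appears only where two clusters meet.

Put $B=M^{3-d_f}/2$, and take $M$ large enough that $B\ge2$. For $\mathcal N\ge2$ we have $(M\mathcal N)^2=4M^{2d_f-4}B^2\mathcal N^2\le CM^{2d_f-4}B^{\mathcal N}$. For $\mathcal N\le1$ we use $d_f\ge2$. In both cases the squared bracket is at most $CM^{2d_f-4}B^{\mathcal N}$, so

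$$\alpha_K^2\le(CM^{2d_f-4})^K\alpha_0^2\,\Theta,\qquad\Theta(\mathbf x)=\prod_{\mathcal C}B^{\tau_{\mathcal C}(\mathbf x)}.\tag{11}$$

Here $\tau_{\mathcal C}(\mathbf x)$ is the number of $\kappa<K$ for which $\mathcal C$ is counted in $\mathcal N_\kappa(\mathbf x)$.

For a cluster of class $j$ and level $\kappa$, (T1) bounds the volume of $\{\tau_{\mathcal C}>l\}$ by $C_MR_j^{d_f}\ell_\kappa^{3-d_f}(2B)^{-l}$. Also $\tau_{\mathcal C}\le K-\kappa$. Hence

$$\int(B^{\tau_{\mathcal C}}-1)\,d\mathbf x\le C_MR_j^{d_f}\ell_\kappa^{3-d_f},\qquad mB^{\tau_{\mathcal C}}\le C\,2^{\kappa-K}R_j^{d_f}\ell_\kappa^{3-d_f}.\tag{12}$$

By (G1), the sum of $n_jR_j^{d_f}\ell_\kappa^{3-d_f}$ over the classes of one level is at most $C_M\phi$. The Poisson formulas of Sec. II now give, for any fixed function $H\ge0$ and any shift $\mathbf x'$,

$$\langle\Theta(\mathbf x)\rangle\le e^{C_M\phi K},\qquad\Big\langle\sum_i(H\Theta)(\mathbf x_i+\mathbf x')\Big\rangle\le C_M\phi\,e^{C_M\phi K}\int H.\tag{13}$$

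Before smoothing, the flow gradient is at most $\alpha_K$ and the slip is at most $M\alpha_K(\mathbf x_i)$. Smoothing multiplies the integrated squared gradient by at most $C$. The square of the extra slip it causes is at most $C$ times an average of $|\nabla(\mathbf u_{K-1}-\mathbf u_{-1})|^2$ over shifts of $\mathbf x_i$, which (13) also covers. Since $\alpha_0\le1$, equations (11) and (13) give, for $\phi\le1$,

$$Q\le C_MV\,(CM^{2d_f-4}e^{C_M\phi})^K.$$

Choose $M$ with $eC\le M^\varepsilon$, and then $\phi_\varepsilon=\min(1,1/C_M)$. As $M^K\le A\xi$, equation (10) proves Theorem 1(b).

## V. Diffusion

Add one tagged cluster of class $j$ to the sol, and let $X$ be the unwrapped $x$ coordinate of its center. The Einstein relation has the variational form [16]

$$D_j=\lim_{t\to\infty}\frac{\langle[X(t)-X(0)]^2\rangle}{2t}=\inf_f\mathcal E(X+f),\tag{14}$$

where $f$ is a periodic function of all the clusters.

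**Theorem 2.** *Under the hypotheses of the corresponding parts of Theorem 1, and with the same $\delta$:*

*(a) $c\,R_j^{-d_f}\le D_j\le C_\phi R_j^{-1-\delta}$.*

*(b) $D_j\ge c_\varepsilon R_j^{-(2d_f-3+\varepsilon)}$ for $\phi\le\phi_\varepsilon$.*

*Proof.* (a) The sum of $\partial(X+f)/\partial x_i$ over the tagged monomers has mean one. Cauchy–Schwarz gives $\mathcal E_0(X+f)\ge1/(\zeta\langle m\rangle_j)$, which is the lower bound.

For the upper bound, give the tagged cluster the modes $\rho(\mathbf q)\rho(\mathbf q')/w$, with no mean subtracted. They have norm at most one and are orthogonal for different $\mathbf P$. They obey (5) with $\mathbf b=0$, and the same gradient bound as before. Section IV B therefore applies to monomials that all begin with a tagged mode.

Take $f_0=X$, for which $\mathbf F_{\mathbf k}X=\Pi_{\mathbf k}\mathbf e_x\,\rho(\mathbf k)/|\mathbf k|$. Its dyadic shells are packets with $\Lambda=2^t/R_j$ and $\|W\|^2\le CR_j^{-1}2^{-t(d_f-1)}$. Thus $\Sigma^2\le C_\phi R_j^{-1-\delta}$, while $\mathcal E_0(X)\le CR_j^{-d_f}$. Equations (9) and (14) give the upper bound.

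(b) Repeat Sec. IV D with $\ell_0=AR_j$ and $\mathbf u_{-1}=0$. Put the tagged cluster and all larger classes in level zero, and give the tagged cluster the velocity $\mathbf e_x$. Estimates (11)–(13) still hold, since the sum over larger classes converges for $d_f<3$.

Integration by parts gives

$$\Big\langle\sum_i\mathbf v_{\mathcal C}\cdot\nabla_i(X+f)\Big\rangle=1.$$

Since $\mathbf v_{\mathcal C}=\tilde{\mathbf u}(\mathbf x_i)-\mathbf g_i$, Cauchy–Schwarz yields $D_j\ge1/Q$.

Now $\alpha_0\le1/\ell_0$ within distance $3\ell_0$ of the tagged cluster, and $\alpha_0=0$ elsewhere. Condition on that cluster and use (13) with $H=\alpha_0^2B^{\tau_{\rm tag}}$. By (12), both $\int H$ and $m\sup H$ are at most $C_MR_j$. The second of these controls the slip of the tagged monomers. Hence $Q\le C_\varepsilon R_j^{1+(2d_f-4+\varepsilon)}$. ∎

The Stokes–Einstein relation therefore fails at every concentration. For any fixed class, $D_j$ stays bounded away from zero at the gel point, and

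$$D_j\,\eta\ge c_\phi R_j^{-d_f}\,\xi^\delta\to\infty.$$

## VI. Conclusions

Write $\eta\sim\xi^{s/\nu}$ and $D\sim R^{-z}$. We have not proved that these exponents exist. The following statements hold equally for their upper and lower limits.

**Every concentration.** We have $s>0$ and $z>1$. The logarithm obtained by adding independent Zimm contributions, and the law $D\sim1/R$, both fail once the flow couples different clusters. The phantom percolation clusters of [6,7] have $d_f\approx4$ and lie outside our assumptions.

**High concentration.** We have

$$2\nu-\beta-C\nu\phi^{-1/2}\le s\le2\nu-\beta,\qquad|z-1-s/\nu|\le C\phi^{-1/2}.$$

Complete screening and de Gennes' relation are thus exact in the limit $\phi\to\infty$. With percolation exponents, $s\to1.33$ and $D\sim m^{-1}$ in that limit.

**Low concentration.** Threadlike clusters have $s\le2\nu-2\beta+\varepsilon$, where $2\nu-2\beta\approx0.92$. The mass exponent of $D$ is at most $2-3/d_f+\varepsilon$, where $2-3/d_f\approx0.81$. The simulated values $0.65$ and $0.69$ of [1] are compatible with these bounds. The free-draining inequality of [5] does not survive the inclusion of hydrodynamics.

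**Non-universality.** The nested cubes satisfy all our hypotheses, and $2d_f-4<d_f-1$. For $2\le d_f<3$, changing only their concentration therefore changes both $s$ and $z$, while every static exponent stays fixed. This establishes, within the present model, the non-universality suggested in [1,2].

The model omits inertia and excluded volume between clusters, so these are not theorems about the Lennard-Jones fluid of [1]. For actual percolation clusters, (G1)–(G3) are the accepted scaling laws, which we have assumed, and we have not shown that such clusters are threadlike. The nested cubes are an artificial family with a long-ranged internal potential. The value of $s$ at finite $\phi$, and whether de Gennes' relation is exact there, remain open.
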